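\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Linearization of Stein bundles with polynomial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
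\subjclass[2020]{32L05; 32E10; 32M17; 14R10; 37F80}
\keywords{Serre problem, Stein bundle, polynomial automorphism, H\'enon map.}

\begin{abstract}
We study flat $\C^{2}$-bundles over Stein manifolds whose monodromy is a finitely generated group of polynomial automorphisms. If this group has no non-abelian free subgroup and no infinite dihedral quotient, we show that the total space is Stein exactly when the bundle is isomorphic to a vector bundle. In particular, the suspension of a H\'enon map over an annulus is holomorphically trivial as soon as it is Stein. We also show that every polynomial automorphism of $\C^{n}$ is the time-one map of a complete periodic vector field which is holomorphic in time on a strip, and we find the optimal width of this strip when $n=2$.
\end{abstract}

\maketitle

\section*{Introduction}

Serre \cite{Ser53} asked whether a holomorphic fiber bundle with Stein base and Stein fiber has a Stein total space. The first counterexample, due to Skoda \cite{Sko77}, has fiber $\C^{2}$. Demailly then gave counterexamples over annuli whose monodromy is the single polynomial automorphism $(x,y)\mapsto(x^{k}-y,x)$ \cite{Dem78a}, and others over the disc \cite{Dem78b}. Rosay \cite{Ros07} obtained one over the disc with polynomial transition maps. These examples leave open the description of the $\C^{n}$-bundles which \emph{are} Stein. Vector bundles over Stein manifolds are, and the basic question is whether there are any others. Over an open Riemann surface, it asks whether every Stein $\C^{n}$-bundle is trivial (compare \cite{Ros07}). Grauert's Oka principle \cite{Gra58} does not apply, because the structure group is not a Lie group. The first test case is given by Demailly's bundles over thin annuli, and to our knowledge their triviality has not been decided.

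Let $\Aut(\C^{n})$ denote the group of polynomial automorphisms of $\C^{n}$. A \emph{flat polynomial bundle} over a connected complex manifold $S$ is the $\C^{n}$-bundle associated to a homomorphism $\pi_{1}(S)\to\Aut(\C^{n})$. The image of this homomorphism is its \emph{monodromy group}. Our first result holds over Stein bases of every dimension.

\begin{thmA}
Let $\pi:X\to S$ be a flat polynomial $\C^{2}$-bundle over a Stein manifold. Assume that its monodromy group is finitely generated, has no non-abelian free subgroup and has no infinite dihedral quotient. Then $X$ is Stein if and only if it is biholomorphic over $S$ to a holomorphic vector bundle. If $S$ is a Riemann surface, then $X$ is Stein if and only if the bundle is holomorphically trivial.
\end{thmA}

The hypothesis holds for all finitely generated abelian or nilpotent groups. Theorem A falls short of the general question: we do not treat monodromy groups containing free subgroups, nor non-flat bundles.

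Over annuli the answer is explicit. For $0<w\leq\infty$, let $\Sigma_{w}=\{s\in\C:|\mathrm{Im}\,s|<w/2\}$. For $h\in\Aut(\C^{n})$, let $X_{h,w}$ be the quotient of $\Sigma_{w}\times\C^{n}$ by $(s,z)\mapsto(s+1,h(z))$. It is a flat polynomial bundle over the annulus $\Sigma_{w}/\Z$. We say that $h$ is a \emph{period map of width} $w$ if there is a holomorphic family $(F_{s})_{s\in\Sigma_{w}}$ of biholomorphisms of $\C^{n}$ with $F_{0}=\mathrm{id}$ and $F_{1}=h$, whose vector field $(\partial_{s}F_{s})\circ F_{s}^{-1}$ is $1$-periodic in $s$. Let $\lambda(h)=\lim_{j\to\infty}(\deg h^{j})^{1/j}$ be the dynamical degree of $h$. We use the convention $\infty\cdot0=0$.

\begin{thmB}
For $h\in\Aut(\C^{2})$ and $0<w\leq\infty$, the following are equivalent:

a) The manifold $X_{h,w}$ is Stein.

b) The bundle $X_{h,w}\to\Sigma_{w}/\Z$ is holomorphically trivial.

c) The automorphism $h$ is a period map of width $w$.

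d) The inequality $w\log\lambda(h)\leq\pi$ holds.
\end{thmB}

For the maps $(x^{k}-y,x)$, the role of the threshold d) in the Serre problem goes back to Demailly \cite{Dem78a}, and Zaffran \cite{Zaf08} proved the analogous Steinness criterion for fibers $(\C^{*})^{n}$. The new assertions are b) and c). Assertion c) contrasts with the fact that a H\'enon map is never the time-one map of an autonomous complete holomorphic vector field \cite{BF95}. The sufficient condition extends to all dimensions, with the degree in place of the dynamical degree.

\begin{thmC}
Let $h\in\Aut(\C^{n})$ and let $D=\max(\deg h,\deg h^{-1})$. If $w\log D\leq\pi$, then $X_{h,w}$ is holomorphically trivial and $h$ is a period map of width $w$. For all $n\geq2$ and $D\geq2$, this bound cannot be improved.
\end{thmC}

The proofs view a point of the fiber as a bi-infinite orbit. We deform the recurrence defining the orbit so that it becomes linear at $-\infty$ and is unchanged at $+\infty$. Matching solutions at both ends, in the manner of the wave operators of scattering theory, identifies the given bundle with a linear one. Infinite compositions of automorphisms of $\C^{n}$ are a classical tool, see \cite{DE86} and \cite[Chapter 4]{For17}. Here the factors cannot be chosen one after another, because equivariance makes them translates of finitely many of them. Convergence therefore requires a holomorphic partition of unity with doubly exponential decay on the monodromy cover. The main point is that, in dimension two, Steinness supplies such a partition with exactly the rate needed. Section 1 gives the linearization criterion. Section 2 constructs the partition and proves Theorem A. Section 3 treats annuli.

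\section{Linearization from rapidly decreasing partitions of unity}

In this section we give a sufficient condition for a flat polynomial $\C^{n}$-bundle to be isomorphic to a vector bundle.

\begin{notation*}
We fix a Galois covering $\tilde{S}\to S$ of connected complex manifolds with group $\Gamma$, and an action of $\Gamma$ on $\C^{n}$ by polynomial automorphisms, not necessarily faithful. We put $X=(\tilde{S}\times\C^{n})/\Gamma$ for the diagonal action. We use the maximum norm on $\C^{n}$. We freely use Cartan's Theorems A and B, and the triviality of holomorphic vector bundles on open Riemann surfaces; see \cite{For17}.
\end{notation*}

\subsection{Comparing two sequences of polynomial automorphisms}

\begin{lem}\label{lem:limit}
Let $(d_{k})_{k\geq1}$ be a bounded sequence of integers $d_{k}\geq2$, and put $e_{k}=d_{1}\cdots d_{k}$. Let $F_{k}$ and $G_{k}$, $k\geq1$, be families of polynomial automorphisms of $\C^{n}$ parametrized by a complex manifold $T$. Assume the following:

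a) The maps $F_{k}^{\pm1}$ and $G_{k}^{\pm1}$ have degree at most $d_{k}$. Their coefficients are holomorphic on $T$ and are bounded on each compact set, uniformly in $k$.

b) On each compact subset of $T$, the coefficients of $F_{k}-G_{k}$ are $O(R^{-e_{k}})$ for every $R\geq1$.

Then $(G_{N}\circ\cdots\circ G_{1})^{-1}\circ(F_{N}\circ\cdots\circ F_{1})$ converges, locally uniformly on $T\times\C^{n}$, to a holomorphic family of biholomorphisms of $\C^{n}$.
\end{lem}

\begin{proof}
Fix a compact set $K\subset T$ and $r\geq1$. All estimates below are uniform for parameters in $K$ and for $\|Y_{0}\|\leq r$. Put $Y_{k}=F_{k}(Y_{k-1})$, and let $\varepsilon_{k}$ be the largest modulus on $K$ of a coefficient of $F_{k}-G_{k}$.

Choose $C\geq2$ such that $\|F_{k}(Y)\|$ and $\|G_{k}(Y)\|$ are at most $C\max(1,\|Y\|)^{d_{k}}$ for all $k$ and $Y$. Since $d_{k}\geq2$,
\[
C\max(1,\|Y_{k}\|)\leq\bigl(C\max(1,\|Y_{k-1}\|)\bigr)^{d_{k}}.
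\]
With $B=Cr$, it follows that $Y_{k}$ and $G_{k}(Y_{k-1})$ have norm at most $B^{e_{k}}$. By a), there is therefore a constant $M\geq2$ with the following two properties for every $k$. The map $G_{k}^{-1}$ is $M^{e_{k}}$-Lipschitz on the ball $\{\|Y\|\leq B^{e_{k}}+1\}$, and $\|Y_{k}-G_{k}(Y_{k-1})\|\leq M^{e_{k}}\varepsilon_{k}$. In particular,
\begin{equation}\label{eq:onestep}
\|G_{k}^{-1}(Y_{k})-Y_{k-1}\|\leq M^{2e_{k}}\varepsilon_{k}.
\end{equation}

By b), we can choose $N_{0}$ such that $\sum_{N>N_{0}}M^{3e_{N}}\varepsilon_{N}\leq1$. For $j\leq N$, put $Y_{j}^{N}=G_{j+1}^{-1}\circ\cdots\circ G_{N}^{-1}(Y_{N})$, so that $Y_{j}^{j}=Y_{j}$. We claim that for $N_{0}\leq j<N$,
\begin{equation}\label{eq:claim}
\|Y_{j}^{N}-Y_{j}^{N-1}\|\leq M^{e_{j+1}+\cdots+e_{N-1}+2e_{N}}\varepsilon_{N}\leq M^{3e_{N}}\varepsilon_{N}.
\end{equation}
The second inequality holds because $e_{k+1}\geq2e_{k}$. We prove the first by induction on $N$ and, for fixed $N$, by descending induction on $j$. The case $j=N-1$ is \eqref{eq:onestep}. Suppose that it holds for some $j>N_{0}$. Summing the estimates already known for this $j$ shows that $Y_{j}^{N}$ and $Y_{j}^{N-1}$ lie within distance $1$ of $Y_{j}$. The Lipschitz bound for $G_{j}^{-1}$ thus applies to them and gives the case $j-1$.

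By \eqref{eq:claim}, the sequence $Y_{N_{0}}^{N}$ converges uniformly. So does $Y_{0}^{N}=G_{1}^{-1}\circ\cdots\circ G_{N_{0}}^{-1}(Y_{N_{0}}^{N})$, which is the convergence asserted. The hypotheses are symmetric in $F_{k}$ and $G_{k}$, so the inverse maps also converge locally uniformly. The two limits are holomorphic and inverse to each other.
\end{proof}

\subsection{Chains and partitions}

\begin{defn}\label{def:chain}
A \emph{chain} for the action of $\Gamma$ on $\C^{n}$ consists of the following data.

a) Families $g_{k}(t)\in\Aut(\C^{n})$, $t\in\C$, and integers $d_{k}\geq2$, indexed by $k\in\Z$ and periodic in $k$ of some period $m\geq1$. We require that $g_{k}(0)$ is linear, and that $g_{k}(t)^{\pm1}$ have degree at most $d_{k}$, with coefficients which are polynomials in $t$.

b) A homomorphism $\tau:\Gamma\to\Z$ and elements $\Lambda_{k}(\gamma)\in\mathrm{GL}_{n}(\C)$ such that
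\begin{equation}\label{eq:chain}
z_{k}\circ\gamma=\Lambda_{k}(\gamma)\circ z_{k+\tau(\gamma)},\qquad
\Lambda_{k}(\gamma)\circ g_{k+\tau(\gamma)}(t)=g_{k}(t)\circ\Lambda_{k-1}(\gamma).
\end{equation}
Here the $z_{k}\in\Aut(\C^{n})$, $k\in\Z$, are defined by $z_{0}=\mathrm{id}$ and $z_{k}=g_{k}(1)\circ z_{k-1}$.

The \emph{rate} of the chain is $\kappa=(d_{1}\cdots d_{m})^{1/m}$.
\end{defn}

\begin{example}\label{ex:cyclic}
Let $\Gamma=\Z$ act through the powers of $h\in\Aut(\C^{n})$, and assume that $D=\max(\deg h,\deg h^{-1})\geq2$. Write $h=b+h_{0}$ with $h_{0}(0)=0$, and put
\[
g_{k}(t)(z)=tb+t^{-1}h_{0}(tz)\qquad(k\in\Z).
\]
This map and its inverse $z\mapsto t^{-1}h_{0}^{-1}(t(z-tb))$ are polynomial in $(t,z)$. The map $g_{k}(0)$ is linear and $g_{k}(1)=h$. With $\tau=\mathrm{id}$ and $\Lambda_{k}=\mathrm{id}$, we obtain a chain of rate $D$.
\end{example}

\begin{defn}\label{def:partition}
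Let $\tau:\Gamma\to\Z$ be a homomorphism and let $\kappa>1$. A sequence $(\delta_{k})_{k\in\Z}$ in $\cO(\tilde{S})$ is \emph{admissible of rate} $\kappa$ if the following hold:

a) We have $\delta_{k}(\gamma s)=\delta_{k+\tau(\gamma)}(s)$ for all $k$, $\gamma$ and $s$.

b) On each compact subset of $\tilde{S}$, we have $|\delta_{k}|=O(R^{-\kappa^{|k|}})$ for every $R\geq1$.

The sum $\sum_{k}\delta_{k}$ is then a holomorphic function on $S$. If it equals $1$, we call $(\delta_{k})$ a \emph{partition of rate} $\kappa$.
\end{defn}

\begin{thm}\label{thm:criterion}
Assume that the action of $\Gamma$ has a chain of rate $\kappa$, and that $\tilde{S}$ carries a partition of rate $\kappa$ for the same homomorphism $\tau$. Then $X$ is biholomorphic over $S$ to a flat vector bundle.
\end{thm}

\begin{proof}
For $\theta\in\C^{\Z}$, let
\[
P_{\theta}=\{(Y_{k})_{k\in\Z}\in(\C^{n})^{\Z}:\ Y_{k}=g_{k}(\theta_{k})(Y_{k-1})\text{ for all }k\}.
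\]
We identify $P_{\theta}$ with $\C^{n}$ through $Y\mapsto Y_{0}$. The first identity in \eqref{eq:chain} gives $\Lambda_{k}(\gamma\gamma')=\Lambda_{k}(\gamma)\Lambda_{k+\tau(\gamma)}(\gamma')$. Hence
\[
(\gamma Y)_{k}=\Lambda_{k}(\gamma)Y_{k+\tau(\gamma)},\qquad(\gamma\theta)_{k}=\theta_{k+\tau(\gamma)}
\]
define actions of $\Gamma$. The second identity gives $\gamma P_{\theta}=P_{\gamma\theta}$. So $\Gamma$ acts on the spaces $P_{\mathbf{1}}$ and $P_{\mathbf{0}}$ attached to the constant sequences $1$ and $0$. Its action on $P_{\mathbf{1}}=\C^{n}$ is the given one, and its action on $P_{\mathbf{0}}$ is linear. We will show that $X$ is isomorphic to the flat vector bundle
\begin{equation}\label{eq:E}
E=(\tilde{S}\times P_{\mathbf{0}})/\Gamma.
\end{equation}

For $N\in\Z$ and $\theta,\eta\in\C^{\Z}$, let $W_{N}^{\eta,\theta}:P_{\theta}\to P_{\eta}$ send $Y$ to the unique $Y'\in P_{\eta}$ with $Y'_{N}=Y_{N}$. Directly from the definitions,
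\begin{equation}\label{eq:equiv}
\gamma\circ W_{N+\tau(\gamma)}^{\eta,\theta}=W_{N}^{\gamma\eta,\gamma\theta}\circ\gamma.
\end{equation}

Let $(\delta_{k})$ be a partition of rate $\kappa$ and put $\theta_{k}(s)=\sum_{j\leq k}\delta_{j}(s)$. Then $\theta(\gamma s)=\gamma\theta(s)$. On compact subsets of $\tilde{S}$, and for every $R\geq1$, we have
\[
\theta_{k}-1=O(R^{-\kappa^{k}})\quad\text{and}\quad\theta_{1-k}=O(R^{-\kappa^{k}})\qquad(k\geq1).
\]
By periodicity, a product of $k$ consecutive integers $d_{j}$ lies between two fixed positive multiples of $\kappa^{k}$. Lemma \ref{lem:limit} therefore applies to $F_{k}=g_{k}(\theta_{k})$ and $G_{k}=g_{k}(1)$. It also applies to $F_{k}=g_{1-k}(\theta_{1-k})^{-1}$ and $G_{k}=g_{1-k}(0)^{-1}$. We obtain two holomorphic families of biholomorphisms
\[
W_{s}^{+}=\lim_{N\to+\infty}W_{N}^{\mathbf{1},\theta(s)}:P_{\theta(s)}\to P_{\mathbf{1}},\qquad
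W_{s}^{-}=\lim_{N\to-\infty}W_{N}^{\mathbf{0},\theta(s)}:P_{\theta(s)}\to P_{\mathbf{0}}.
\]
Passing to the limit in \eqref{eq:equiv} gives $\gamma\circ W_{s}^{\pm}=W_{\gamma s}^{\pm}\circ\gamma$. Thus $(s,z)\mapsto(s,W_{s}^{-}\circ(W_{s}^{+})^{-1}(z))$ is a $\Gamma$-equivariant biholomorphism $\tilde{S}\times P_{\mathbf{1}}\to\tilde{S}\times P_{\mathbf{0}}$. It descends to an isomorphism $X\cong E$ over $S$.
\end{proof}

\section{Stein bundles with two-dimensional fibers}

We now take $n=2$. In this section $\Gamma\subset\Aut(\C^{2})$ is the monodromy group and $\tilde{S}\to S$ is the corresponding covering.

\subsection{Groups of plane automorphisms}

By the Jung--van der Kulk theorem, $\Aut(\C^{2})$ is the amalgamated product, along their intersection, of the affine group and the group of triangular maps $(x,y)\mapsto(\alpha x+p(y),\beta y+b)$. The Bass--Serre tree of this product can be described as follows. Its vertices are the linear subspaces $\langle1,u\rangle$ and $\langle1,u,v\rangle$ of $\C[x,y]$, where $(u,v)$ runs over the pairs with $\C[u,v]=\C[x,y]$. Its edges are the inclusions. An automorphism either fixes a vertex or translates along a unique bi-infinite geodesic, its \emph{axis}. In the second case it is said to be of \emph{H\'enon type}; see \cite{FM89,Lam01}.

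\begin{thm}[{Lamy \cite[Th\'eor\`eme 2.4]{Lam01}}]\label{thm:lamy}
A finitely generated subgroup $\Gamma$ of $\Aut(\C^{2})$ satisfies one of the following:

a) It is conjugate to a group of affine maps or to a group of triangular maps.

b) It contains elements of H\'enon type, and they all have the same axis.

c) It contains a non-abelian free group.
\end{thm}

Lamy's list has one more case, which occurs only for groups that are not finitely generated. Case a) presents no difficulty.

\begin{lem}\label{lem:bounded}
If $S$ is Stein and $\Gamma$ is conjugate to a group of affine maps or of triangular maps, then $X$ is biholomorphic over $S$ to a vector bundle.
\end{lem}

\begin{proof}
In the affine case, $X$ is a torsor under a vector bundle on $S$. This torsor is trivial by Theorem B. In the triangular case, let $L_{\alpha}$ and $L_{\beta}$ be the flat line bundles defined by the characters $\alpha$ and $\beta$. The projection $(x,y)\mapsto y$ maps $X$ onto an $L_{\beta}$-torsor, which is isomorphic to $L_{\beta}$. Over the Stein manifold $L_{\beta}$, the space $X$ is a torsor under the pull-back of $L_{\alpha}$. This torsor is again trivial, so $X\cong L_{\alpha}\oplus L_{\beta}$.
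\end{proof}

In case b), the group $\Gamma$ preserves the common axis. Either it acts on the axis by translations, or its image in the automorphism group of the axis is infinite dihedral. \emph{Until the end of subsection \ref{subsec:stein}, we assume that $\Gamma$ is as in case b) and acts on the axis by translations.}

Write the successive vertices of the axis as
\[
\cdots\supset\langle1,x_{k}\rangle\subset\langle1,x_{k},x_{k+1}\rangle\supset\langle1,x_{k+1}\rangle\subset\cdots.
\]
Both $(x_{k-1},x_{k})$ and $(x_{k+1},x_{k})$ generate $\C[x,y]$. Hence
\begin{equation}\label{eq:rec}
x_{k+1}=p_{k}(x_{k})+a_{k}x_{k-1}
\end{equation}
for some polynomial $p_{k}$ and some $a_{k}\in\C^{*}$. The axis does not backtrack, so $d_{k}=\deg p_{k}\geq2$.

We add a constant to each $x_{k}$ so that $p_{k}$ has no term of degree $d_{k}-1$. An affine change of $x_{k\pm1}$ only multiplies $p_{k}$ by a scalar and alters its constant term. So these normalizations are compatible with each other, and they determine the lines $\C x_{k}$ uniquely. Consequently there are a nonzero homomorphism $\tau:\Gamma\to\Z$ and scalars $\alpha_{k}(\gamma)\in\C^{*}$ such that
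\begin{equation}\label{eq:perm}
x_{k}\circ\gamma=\alpha_{k}(\gamma)\,x_{k+\tau(\gamma)}.
\end{equation}
Composing \eqref{eq:rec} with $\gamma$, and omitting $\gamma$ from the notation, we get
\begin{equation}\label{eq:coef}
\alpha_{k+1}p_{k+\tau}(v)=p_{k}(\alpha_{k}v),\qquad\alpha_{k+1}a_{k+\tau}=a_{k}\alpha_{k-1}.
\end{equation}

Choose $h\in\Gamma$ with $m=\tau(h)>0$, and rescale the $x_{k}$ so that $x_{k+m}=x_{k}\circ h$ for all $k$. By \eqref{eq:coef}, the sequences $(p_{k})$ and $(a_{k})$ are then $m$-periodic. Conjugating $\Gamma$ does not change $X$, so we may assume that $(x_{0},x_{1})$ are the standard coordinates of $\C^{2}$. Put
\begin{equation}\label{eq:henonchain}
g_{k}(t)(u,v)=(v,\,tp_{k}(v)+a_{k}u),\qquad\Lambda_{k}(\gamma)=\mathrm{diag}(\alpha_{k}(\gamma),\alpha_{k+1}(\gamma)).
\end{equation}
Then $z_{k}=(x_{k},x_{k+1})$, and \eqref{eq:perm} and \eqref{eq:coef} give the two identities \eqref{eq:chain}. Thus \eqref{eq:henonchain} is a chain of rate $\kappa=(d_{1}\cdots d_{m})^{1/m}$.

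\subsection{Coefficients along the axis}

Let $D_{k}=\deg x_{k}$. By \eqref{eq:rec}, we have $D_{0}=D_{1}=1$ and
\[
D_{k+1}=d_{k}D_{k}\quad(k\geq1),\qquad D_{k-1}=d_{k}D_{k}\quad(k\leq0).
\]
In particular $D_{k}\geq c\,\kappa^{|k|}$ for some $c>0$. Up to a nonzero scalar, the leading form of $x_{k}$ is $x_{1}^{D_{k}}$ if $k\geq1$ and $x_{0}^{D_{k}}$ if $k\leq0$. The following functionals play the part which Laurent coefficients play for torus fibers in \cite{Zaf08}.

\begin{lem}\label{lem:functionals}
There are continuous linear forms $c_{k}$ on $\cO(\C^{2})$, $k\in\Z$, and a constant $A\geq1$ with the following properties:

a) We have $c_{k}(x_{k})=1$, and $c_{k}(x_{j})=0$ for $j\neq k$.

b) We have $c_{k+\tau(\gamma)}(f\circ\gamma)=\alpha_{k}(\gamma)c_{k}(f)$ for all $\gamma\in\Gamma$ and $f\in\cO(\C^{2})$.

c) For all $R\geq1$ and $f\in\cO(\C^{2})$, we have $|c_{k}(f)|\leq4R^{-D_{k}}\sup_{\|z\|\leq2AR}|f(z)|$.
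\end{lem}

\begin{proof}
For a finitely supported sequence $\nu$ of non-negative integers, put $x^{\nu}=\prod_{k}x_{k}^{\nu_{k}}$ and $|\nu|=\sum_{k}\nu_{k}$. Call $\nu$ \emph{reduced} if $\nu_{k}<d_{k}$ for all $k$. Up to a nonzero scalar, the leading form of $x^{\nu}$ is $x_{0}^{i}x_{1}^{j}$, where
\[
i=\sum_{k\leq0}\nu_{k}D_{k},\qquad j=\sum_{k\geq1}\nu_{k}D_{k}.
\]
By uniqueness of mixed radix expansions, each pair $(i,j)$ arises from exactly one reduced $\nu$. Hence, for every $e$, the reduced monomials of degree at most $e$ form a basis of the polynomials of degree at most $e$.

For a polynomial $f$, let $c_{k}(f)$ be the coefficient of $x_{k}$ in the basis of reduced monomials. Then a) holds, and $c_{k}(f)=0$ when $\deg f<D_{k}$. By \eqref{eq:coef} we have $d_{k+\tau(\gamma)}=d_{k}$. So \eqref{eq:perm} shows that $\gamma$ permutes the reduced monomials up to scalars, which gives b) for polynomials.

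Relation \eqref{eq:rec} expresses $x_{k}^{d_{k}}$ as a linear combination of $x_{k+1}$, $x_{k-1}$ and the powers $x_{k}^{i}$ with $i<d_{k}$. By periodicity, the sum of the moduli of the coefficients is bounded by a constant $A\geq1$ independent of $k$. Since $d_{k}\geq2$, every non-reduced $x^{\nu}$ is thus a combination of monomials $x^{\nu'}$ with $|\nu'|<|\nu|$, with coefficients of total modulus at most $A$. By induction on $|\nu|$, the coordinates of any $x^{\nu}$ in the reduced basis have total modulus at most $A^{|\nu|}$. In particular $|c_{k}(x_{0}^{i}x_{1}^{j})|\leq A^{i+j}$.

For an entire function $f=\sum f_{ij}x_{0}^{i}x_{1}^{j}$, put $c_{k}(f)=\sum f_{ij}c_{k}(x_{0}^{i}x_{1}^{j})$. The Cauchy estimates give
\[
|c_{k}(f)|\leq\sum_{e\geq D_{k}}(e+1)(2R)^{-e}\sup_{\|z\|\leq2AR}|f|\leq4R^{-D_{k}}\sup_{\|z\|\leq2AR}|f|.
\]
This proves c) and the continuity of $c_{k}$. Assertion b) follows by density of the polynomials.
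\end{proof}

\subsection{From holomorphic functions to partitions}\label{subsec:stein}

\begin{prop}\label{prop:stein}
Assume that $S$ is Stein. With the notation above, the following are equivalent:

a) The manifold $X$ is Stein.

b) The manifold $\tilde{S}$ carries a partition of rate $\kappa$.

c) The manifold $X$ is biholomorphic over $S$ to a vector bundle.
\end{prop}

\begin{proof}
Theorem \ref{thm:criterion} shows that b) implies c). Total spaces of vector bundles over Stein manifolds are Stein, so c) implies a). Assume now that $X$ is Stein.

A function $f\in\cO(X)$ is the same as a holomorphic family $(f_{s})_{s\in\tilde{S}}$ of entire functions with $f_{\gamma s}\circ\gamma=f_{s}$. Let $E$ be the vector bundle \eqref{eq:E} of the chain \eqref{eq:henonchain}. A section $v$ of $E$ is the same as a sequence $(v_{k})$ in $\cO(\tilde{S})$ with
\[
v_{k+1}=a_{k}v_{k-1},\qquad v_{k}(\gamma s)=\alpha_{k}(\gamma)v_{k+\tau(\gamma)}(s).
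\]
On compact sets, $v_{k}$ grows at most exponentially in $|k|$. Given $f$ and $v$, consider the holomorphic functions
\[
\delta_{k}(s)=c_{k}(f_{s})\,v_{k}(s).
\]
Lemma \ref{lem:functionals} b) gives $c_{k+\tau(\gamma)}(f_{s})=\alpha_{k}(\gamma)c_{k}(f_{\gamma s})$, whence $\delta_{k}(\gamma s)=\delta_{k+\tau(\gamma)}(s)$. Together with Lemma \ref{lem:functionals} c) and the bound $D_{k}\geq c\,\kappa^{|k|}$, this shows that $(\delta_{k})$ is admissible of rate $\kappa$.

The sums of all admissible sequences of rate $\kappa$ form an ideal $I$ of $\cO(S)$, and we must show that $1\in I$. Let $Z\subset S$ be a closed discrete subset, and choose one lift $\tilde{s}\in\tilde{S}$ of each of its points. Since $\pi^{-1}(Z)$ is a closed submanifold of the Stein manifold $X$, there is $f\in\cO(X)$ with $f_{\tilde{s}}=x_{0}$ for all chosen lifts. Since $S$ is Stein, there is a section $v$ of $E$ with $v_{0}(\tilde{s})=1$ for all of them. By Lemma \ref{lem:functionals} a), the resulting element $\sum_{k}\delta_{k}$ of $I$ equals $1$ on $Z$.

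The irreducible components of a closed analytic subset of $S$ form a locally finite family. Choosing one point on each of them gives a closed discrete set. Hence $I$ contains a function which vanishes identically on none of these components. By induction on the dimension of the common zero set, we obtain finitely many $\sigma_{i}\in I$ without common zero. By Theorem B, we have $\sum_{i}u_{i}\sigma_{i}=1$ for suitable $u_{i}\in\cO(S)$. Thus $1\in I$.
\end{proof}

\subsection{Proof of Theorem A}

The hypotheses exclude case c) of Theorem \ref{thm:lamy}. In case a), Lemma \ref{lem:bounded} shows that $X$ is a vector bundle, hence Stein. In case b), the group $\Gamma$ acts on the axis by translations, because it has no infinite dihedral quotient. Proposition \ref{prop:stein} then applies. The last assertion follows from the triviality of vector bundles on open Riemann surfaces. \qed

\begin{rem}
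1) Without the hypothesis on dihedral quotients, a subgroup of index at most two acts on the axis by translations. So a Stein bundle $X$ still becomes a vector bundle over a covering of $S$ of degree at most two.

2) If $\Gamma$ contains an element of H\'enon type, no isomorphism from $X$ to a vector bundle is polynomial on all fibers. Otherwise, by Baire's theorem and the identity principle, its restrictions $\Psi_{s}$, $s\in\tilde{S}$, would have bounded degree, and so would their inverses. Each $\gamma\in\Gamma$ is the composition of $\Psi_{s}$, a linear map and $\Psi_{\gamma s}^{-1}$. The degree would then be bounded on $\Gamma$, which is false.
\end{rem}

\section{Bundles over annuli}

In this section $\Gamma=\Z$ acts on $\tilde{S}=\Sigma_{w}$ by translations.

\subsection{Partitions on a strip}

\begin{prop}\label{prop:strip}
Let $\tau(1)=m\geq1$, let $\kappa>1$ and put $d=\kappa^{m}$. Then $\Sigma_{w}$ carries a partition of rate $\kappa$ if and only if $w\log d\leq\pi$.
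\end{prop}

\begin{proof}
Put $c=\log d$ and write $s=\xi+i\eta$ with $\xi,\eta\in\R$.

Assume that $cw\leq\pi$, and let $\varphi(s)=\exp(-s\sinh cs)$. If $|\eta|\leq b<w/2$, then $\cos cb>0$ and
\[
\mathrm{Re}(s\sinh cs)=\xi\sinh c\xi\cos c\eta-\eta\cosh c\xi\sin c\eta\geq\bigl(\xi\tanh c\xi\,\cos cb-b\bigr)\cosh c\xi.
\]
The factor in parentheses tends to $+\infty$ with $|\xi|$. So on this substrip, $\varphi(s)=O(R^{-d^{|\xi|}})$ for every $R\geq1$. Let $J=\int_{\R}\varphi>0$, and put
\[
\delta_{jm}(s)=\frac{1}{J}\int_{s+j}^{s+j+1}\varphi(\zeta)\,d\zeta\quad(j\in\Z),\qquad\delta_{k}=0\quad(k\notin m\Z).
\]
This sequence is admissible of rate $\kappa$, and its sum is $1$ by Cauchy's theorem.

Conversely, let $(\delta_{k})$ be a partition of rate $\kappa$, and choose $k$ such that $u=\delta_{k}$ is not identically zero. Suppose that $cw>\pi$, and choose $b$ with $\pi/(2c)<b<w/2$. Since $u(s+j)=\delta_{k+jm}(s)$, we have $|u(s)|\leq C\exp(-d^{|\xi|})$ for $|\eta|\leq b$. For $\mu>0$, consider
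\[
u_{\mu}(s)=u(s)\exp\Bigl(\mu\cosh\frac{\pi s}{2b}\Bigr).
\]
It has modulus at most $C$ on the lines $\eta=\pm b$. It tends to $0$ at both ends of the strip $|\eta|\leq b$, because $\pi/(2b)<c$. By the maximum principle, $|u|\leq Ce^{-\mu}$ on $\R$ for every $\mu$. Hence $u=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:period}
Let $h\in\Aut(\C^{n})$. The bundle $X_{h,w}$ is trivial if and only if $h$ is a period map of width $w$.
\end{lem}

\begin{proof}
A trivialization is a holomorphic family $(\Phi_{s})_{s\in\Sigma_{w}}$ of biholomorphisms with $\Phi_{s+1}\circ h=\Phi_{s}$. Given one, the family $F_{s}=\Phi_{0}^{-1}\circ\Phi_{-s}$ satisfies $F_{0}=\mathrm{id}$ and $F_{s+1}=F_{s}\circ h$. So $F_{1}=h$ and its vector field is $1$-periodic. Conversely, suppose that $(F_{s})$ exhibits $h$ as a period map. Uniqueness for ordinary differential equations gives $F_{s+1}=F_{s}\circ h$, and $\Phi_{s}=F_{-s}$ is a trivialization.
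\end{proof}

\subsection{Proofs of Theorem B and Theorem C}

\begin{proof}[Proof of Theorem B]
Properties b) and c) are equivalent by Lemma \ref{lem:period}. If $h$ is conjugate to an affine or triangular map, then $\lambda(h)=1$, and all four properties hold by Lemma \ref{lem:bounded}.

Otherwise $h$ is of H\'enon type. Orient its axis so that $m=\tau(h)>0$, and use $h$ to construct the chain \eqref{eq:henonchain}. For $j\geq1$, the map $h^{j}=(x_{jm},x_{jm+1})$ has degree $D_{jm+1}=\kappa^{jm}$. So $\lambda(h)=\kappa^{m}$. The equivalence of a), b) and d) now follows from Propositions \ref{prop:stein} and \ref{prop:strip}.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $D=1$, then $X_{h,w}$ is a torsor under a vector bundle on an open Riemann surface, so it is trivial. If $D\geq2$, Example \ref{ex:cyclic} provides a chain of rate $D$, and Proposition \ref{prop:strip} provides a partition of rate $D$. By Theorem \ref{thm:criterion}, $X_{h,w}$ is a vector bundle, hence trivial. Lemma \ref{lem:period} then shows that $h$ is a period map of width $w$.

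For sharpness, let $h_{2}(x,y)=(y,y^{D}+x)$ and $h=h_{2}\times\mathrm{id}_{\C^{n-2}}$. Then $\deg h=\deg h^{-1}=\lambda(h_{2})=D$ and $X_{h,w}=X_{h_{2},w}\times\C^{n-2}$. By the two-dimensional case just proved, this manifold is not Stein when $w\log D>\pi$. So the bundle is not trivial.
\end{proof}

For arbitrary monodromy groups we obtain a necessary condition.

\begin{cor}
Let $S$ be an open Riemann surface covered by the disc, with its metric of curvature $-1$. Let $X\to S$ be the flat polynomial bundle defined by $\rho:\pi_{1}(S)\to\Aut(\C^{2})$. If $X$ is Stein, then $\log\lambda(\rho(\gamma))\leq\ell(\gamma)$ for every $\gamma\in\pi_{1}(S)$, where $\ell(\gamma)$ is the hyperbolic translation length.
\end{cor}

\begin{proof}
We may assume that $\gamma\neq1$. Let $S_{\gamma}$ be the quotient of the disc by $\langle\gamma\rangle$. The pull-back of $X$ to $S_{\gamma}$ is a covering of a Stein manifold, so it is Stein \cite{Ste56}. If $\ell(\gamma)>0$, then $S_{\gamma}\cong\Sigma_{w}/\Z$ with $w=\pi/\ell(\gamma)$. If $\ell(\gamma)=0$, then $S_{\gamma}$ is a punctured disc, which contains essential annuli $\Sigma_{w}/\Z$ for every finite $w$. In both cases the assertion follows from the implication from a) to d) in Theorem B.
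\end{proof}

The proof of Theorem \ref{thm:criterion} uses one invariant end to identify $P_{\theta}$ with the given fiber, and another to identify it with a vector space. A group with two distinct H\'enon axes has no such pair of ends in the tree, and our method does not answer the following question.

\begin{question}
Let $X$ be a flat polynomial $\C^{2}$-bundle over an open Riemann surface whose monodromy group contains two elements of H\'enon type with distinct axes. If $X$ is Stein, is the bundle trivial?
\end{question}

\end{document}
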